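\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\FO}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\CT}{\ensuremath{\mathrm{C}^2}}
\newcommand{\Lone}{\ensuremath{\mathrm{C}^2(*,*,\{<,+1\})}}
\newcommand{\Lnest}{\ensuremath{\mathrm{C}^2(*,*,\{<,+1,\preceq_1,\dots,\preceq_k\})}}
\newcommand{\ACK}{\textsc{Ackermann}}
\newcommand{\K}{\mathcal K}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\Ninf}{\mathbb N_\infty}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Two-variable Logic with Counting and Nested Total Preorders}
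\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Charatonik and Witkowski proved that finite satisfiability is decidable for two-variable logic with counting (\CT) with a linear order, its successor and arbitrary other binary predicates. We add any number of nested total preorders and show that both finite and general satisfiability are \ACK-complete. Over countable models, the upper bound survives conjunction with a monadic second-order (MSO) sentence about the order, the preorders and the unary predicates. We also show that this is the limit. Consider any MSO-definable class of countable labelled linear orders with MSO-definable built-in relations. If these relations are determined, outside a sparse set of pairs, by boundedly many nested preorders and colours, then satisfiability of \CT\ with an MSO conjunct is in \ACK. Otherwise it is undecidable. One can decide which case holds.
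\end{abstract}

\section{Introduction}

Limiting the number of variables is one of the oldest ways around the undecidability of first-order logic. The two-variable fragment \FO\ has a decidable~\cite{Mor75}, in fact \textsc{NExpTime}-complete~\cite{GKV97}, satisfiability problem. It cannot say that a relation is an order, so orders have to be built into its semantics. Finite satisfiability stays decidable with one linear order~\cite{Otto01}, with a linear order and a total preorder~\cite{SZ12}, and with a chain of nested total preorders~\cite{FKM25}. Over countable structures, even the MSO-definable binary predicates of a tree order can be added~\cite{TZ22}. A recent account of the complexity for two orders is~\cite{BKS26}.

Much less is known about \CT, the extension of \FO\ by counting quantifiers. Its satisfiability and finite satisfiability problems are decidable~\cite{GOR97,PST97} and \textsc{NExpTime}-complete~\cite{PH05}, also with one equivalence relation~\cite{PH15}. Finite satisfiability remains decidable with an MSO conjunct about a reduct of bounded tree-width~\cite{KVZ16}. The closest result to ours is the main theorem of Charatonik and Witkowski~\cite{CW16}: with one linear order, its successor and arbitrary other binary predicates, finite satisfiability of \CT\ is decidable. They show that the problem is equivalent to reachability in vector addition systems, which has since been proved \ACK-complete~\cite{LS19,CO21,Ler21}. A second linear order~\cite{CW16} or an unrestricted equivalence relation~\cite{BW20} makes it undecidable. Preorders and infinite models are both listed as open directions in~\cite{CW16}.

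In this paper we treat both directions at once. We prove that \CT\ with a linear order, its successor, any number of nested total preorders containing the order, and arbitrary other binary predicates has \ACK-complete finite and general satisfiability problems (Theorem~\ref{thm:main}). The upper bound allows an MSO conjunct, so it also covers models of order type $\omega$ or $\mathbb Z$, well-ordered models and scattered models. We then determine exactly which MSO-definable relations can be built in (Theorem~\ref{thm:dichotomy}). The problem is decidable if and only if the relations are \emph{tame}, that is, described by nested preorders and colours up to a sparse set of exceptions. The only obstruction is a configuration that we call a \emph{rope}. For instance, the successor relation of a single total preorder produces ropes, although it is harmless for \FO~\cite{FKM25}.

Our upper bound is a reduction to multicounter automata with nested zero tests~\cite{Rei08,GCL25}. Such automata were applied to data words in~\cite{BB07,GMR26}. The second of these papers also proves a dichotomy for regular predicates, but for \FO\ on data words, without counting or free binary predicates, and with a different criterion. We take message types, star types and chromatic structures from~\cite{PH05}, and the correspondence between matchings and counters from~\cite{BDMSS11,CW16}. Our treatment of infinite models follows the condensation method of L\"auchli and Leonard~\cite{LL66}, extended here to unbounded counters. The dichotomy uses Simon's factorisation theorem~\cite{Sim90,Col10}.

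\section{Preliminaries}\label{sec:prelim}

Signatures consist of unary and binary predicates, and numbers in counting quantifiers are written in binary. As in~\cite{CW16}, $\CT(*,*,I)$ is \CT\ with the built-in predicates $I$ and any number of other unary and binary predicates. The symbol $<$ is a strict linear order, and $+1$ is its immediate successor relation. In \Lnest\ the remaining built-in symbols are total preorders with ${\le}\subseteq{\preceq_1}\subseteq\dots\subseteq{\preceq_k}$, and $k$ is part of the input. Every chain of total preorders can be refined by a linear order, so the presence of $<$ is no restriction.

A \emph{word} is a countable linear order labelled by letters of a finite alphabet. Besides concatenation we use the powers $w^\omega=ww\cdots$ and $w^{\omega^*}=\cdots ww$, and the \emph{shuffle} $(w_1,\dots,w_p)^\eta$. The shuffle is a sum of copies of the $w_i$ indexed by the rationals, in which each $w_i$ occurs densely. For a fixed quantifier rank, the \emph{type} of a word is the set of MSO sentences of that rank that it satisfies. There are finitely many types, and the type of an ordered sum does not change when summands are replaced by words of the same type~\cite{She75}. Hence the types form a finite monoid $S$ on which powers and shuffles are defined. All of this can be computed in primitive recursive time by Rabin's decision procedure~\cite{Rab69}. The rank is always large enough for a type to determine which letters occur.

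\begin{definition}[Regular class]
A \emph{presentation} consists of alphabets $A_0\subseteq A$, an MSO sentence $\theta$ about words over $A$, and an MSO formula for each symbol of a signature $I$ containing $<$. Each word satisfying $\theta$ defines an $I$-structure on its positions with letters in $A_0$, where $<$ is the order of positions. The nonempty structures so obtained form a \emph{regular class} $\K$.

An instance of $\Sat(\K)$ consists of a $\CT(*,*,I)$ sentence $\varphi$ and an MSO sentence $\psi$ over $I$ and the unary predicates. The question is whether some member of $\K$ has an expansion satisfying $\varphi\wedge\psi$.
\end{definition}

For elements $x<y$, let $\beta(x,y)$ be the set of built-in atoms $R(x,y)$ and $R(y,x)$ that hold. A \emph{hierarchy of depth $d$} is a chain ${\sim_0}\subseteq\dots\subseteq{\sim_d}$ of equivalences whose classes are intervals, where $\sim_0$ is equality and $\sim_d$ is total. The \emph{level} $\lev(x,y)$ is the least $j$ with $x\sim_jy$.

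\begin{definition}[Tame class]
A \emph{$d$-layout} of a structure consists of a hierarchy of depth $d$, a colouring $\chi$ with $d$ colours and a function $g$, subject to the following condition. Call a pair $x<y$ \emph{exceptional} if $\beta(x,y)\ne g(\chi(x),\chi(y),\lev(x,y))$. Then the graph of exceptional pairs can be oriented with out-degree at most $d$. A class is \emph{tame} if, for some $d$, all its members have $d$-layouts.
\end{definition}

The countable structures for \Lnest\ form a regular class: insert a letter $z_j$ after each equivalence class of $\preceq_j$. They have $(k+1)$-layouts in which only successor pairs are exceptional. Adding an MSO-definable partial function to a tame class keeps it tame.

A \emph{multicounter automaton} has a finite control and counters over $\mathbb N$ that it can increment and decrement. It starts and accepts with all counters at zero. An automaton with \emph{nested zero tests} has linearly ordered counters and may also test that an initial segment of them is zero. Emptiness of these automata is decidable~\cite{Rei08} and in \ACK~\cite{GCL25}. The class \ACK\ is closed under primitive recursive reductions, and hardness refers to such reductions~\cite{Sch16}.

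\section{Classes that are not tame}\label{sec:ropes}

Fix a presentation of $\K$, and let $S$ be the monoid of types of a sufficiently large rank. For elements $x\le y$ of the structure defined by a word, let $\mu(x,y)$ be the type of the factor $[x,y)$. Let $\varepsilon(x)$ be the pair of types of the prefix before $x$ and the suffix starting at $x$. Then $\mu(x,y)\mu(y,z)=\mu(x,z)$, and $\beta(x,y)$ is a fixed function of $\varepsilon(x)$, $\mu(x,y)$ and $\varepsilon(y)$.

Intuitively, a rope is a long, thick bundle of short pairs that the built-in relations distinguish from all long pairs.

\begin{definition}[Rope]
Let $I_1<\dots<I_n$ be nonempty finite sets of elements, called \emph{segments}, with union $F$. Let $\gamma$ colour $F$ with $|S|^4$ colours, and let $g$ be a function on pairs of colours. A \emph{fibre} is a pair $x<y$ in $F$ with $\beta(x,y)\ne g(\gamma(x),\gamma(y))$. These data form a \emph{rope of order $n$} if
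\begin{enumerate}[label=(R\arabic*)]
\item the ends of each fibre lie in the same segment or in consecutive segments, and
\item for each cut of $F$ that has the first segment on its left and the last on its right, there are $n$-element sets $X$ on the left and $Y$ on the right such that all pairs in $X\times Y$ are fibres.
\end{enumerate}
\end{definition}

Both conditions are preserved when consecutive segments are merged.

\begin{proposition}\label{prop:structure}
If, for some $n$, no member of $\K$ contains a rope of order $n$, then $\K$ is tame.
\end{proposition}

\begin{proof}
Layouts restrict to subsets. By K\"onig's lemma it therefore suffices to find a $d$-layout of each finite set $F$ of elements, with $d$ independent of $F$.

We use Simon's theorem in the form of Ramseyan splits~\cite{Sim90,Col10}. It gives a number $H$, depending only on $|S|$, and a height function $F\to\{1,\dots,H\}$ with the following property. In any interval $J$ of $F$, call the points of greatest height the \emph{top points}. Then $\mu(p,p')$ has the same value $e$ for all top points $p<p'$ of $J$.

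Fix such an interval $J$. For $x\in J$, let $x^-$ and $x^+$ be the nearest top points strictly to its left and right. Put
\[
\gamma(x)=(\varepsilon(x),\ \mu(x^-,x),\ \mu(x,x^+)),
\]
with the identity of $S$ in place of undefined entries. If two top points lie strictly between $x$ and $y$, then $\mu(x,y)=\mu(x,x^+)\,e\,\mu(y^-,y)$. For these pairs $\beta(x,y)=g_e(\gamma(x),\gamma(y))$, where $g_e$ depends only on $e$. (If $J$ has only one top point, choose $e$ arbitrarily.) Call a pair $x<y$ in $J$ \emph{odd} if it violates this equation.

A cut of $J$ is \emph{thick} if there are $n$-element sets $X$ on its left and $Y$ on its right with all of $X\times Y$ odd. Otherwise it is \emph{thin}. The thin cuts divide $J$ into \emph{pieces}. We make two observations.

First, every piece has fewer than $2n$ top points. Otherwise cut $J$ just after the second, fourth, \dots, $(2n-2)$-th top point of the piece. The resulting $n$ segments form a rope whose fibres are the odd pairs.

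Second, a thin cut is crossed by fewer than $M=n|S|^{10}$ pairwise disjoint odd pairs. Indeed, let $z$ be the first point after the cut. Whether a crossing pair $(x,y)$ is odd depends only on $\gamma(x)$, $\mu(x,z)$, $\mu(z,y)$ and $\gamma(y)$. Among $M$ disjoint odd pairs, $n$ would share these data and make the cut thick.

Divide each piece into fewer than $4n$ \emph{parts}: its top points, and its maximal intervals without top points. For each $x$ record $e$, $\gamma(x)$, the index of its part in its piece, the value $\mu(z,x)$ for the first point $z$ of that part, and the values $\mu(x,z')$ for the first points $z'$ of the later parts of the piece. These records determine $\beta$ on pairs in different parts of one piece. They also determine it on pairs in different pieces of $J$, unless the pair is odd.

Apply this construction to $J=F$, then to each of the resulting parts, and so on. After $H$ stages all parts are singletons. The pieces and parts of all stages form a hierarchy of depth $2H$. Colour each element by its records from all stages. The number of colours is bounded, and we can choose $g$ so that every exceptional pair is, at some stage, an odd pair joining different pieces.

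Consider a cut of $F$ and a single stage. A pair of that kind crossing the cut must cross a thin cut, namely the cut itself or one of the two ends of the piece containing it. So every cut is crossed by fewer than $M'=2HM$ disjoint exceptional pairs.

It follows that every nonempty subgraph of the exceptional graph has a vertex of degree less than $2M'$. Otherwise each of its first $M'$ vertices would have more than $M'$ neighbours among the later ones, and we could greedily pick $M'$ disjoint pairs across one cut. Removing vertices of small degree one by one gives an orientation of out-degree less than $2M'$.
\end{proof}

\begin{proposition}\label{prop:undec}
If $\K$ has ropes of all orders, then $\Sat(\K)$ is undecidable.
\end{proposition}

\begin{proof}
Some function $g$ occurs in ropes of unbounded order. Fix it, so that being a fibre is a quantifier-free property of coloured elements. We reduce from the halting problem for a two-counter machine $\mathcal M$ with increments, decrements and zero tests, started with both counters $c_1,c_2$ at zero.

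Using fresh unary predicates, $\psi$ says the following. A finite set $F$ is coloured and divided into segments $I_1<\dots<I_{2r+1}$, $r\ge1$, which are marked with the parity of their indices and satisfy (R1). The pairs $(I_{2j},I_{2j+1})$ are labelled with transitions of $\mathcal M$ that form a path from the initial state to a final state.

The sentence $\varphi$ says that $s$ and $b$ are injective partial functions on $F$ such that
\begin{enumerate}[label=(\roman*)]
\item every pair $(x,s(x))$ is a fibre;
\item $b$ is defined exactly on the values $y$ of $s$ outside the last segment, and for these $b(y)\le y$ and $s(b(y))$ is defined;
\item the set $B$ of elements in the domain of $s$ but outside the range of $b$ is contained in $I_1$.
\end{enumerate}
Call $x$ \emph{counted} if $x=b(y)$ for some $y$ of the same parity as $x$, and $s(x)$ has the other parity. Let $X_j$ be the set of counted elements of $I_{2j}$. By (R1), $s(X_j)\subseteq I_{2j+1}$.

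Finally, there are four \emph{accounts} $c_1,c_2,\bar c_1,\bar c_2$, each with a set of credits and a set of debits. For each account, $\varphi$ asks for an injection that maps every debit to a credit not greater than it. As $F$ is finite, this says that the balance is never negative. The credits and debits are exactly the following.
\begin{itemize}
\item The elements of $B$ are credits of $\bar c_1$ and $\bar c_2$.
\item If the $j$-th transition increments $c_i$, the first element of $I_{2j}$ is a credit of $c_i$ and a debit of $\bar c_i$. For a decrement the roles are exchanged.
\item If it tests $c_i$, the elements of $X_j$ are debits, and those of $s(X_j)$ are credits, of $\bar c_i$.
\end{itemize}
All these sets can be named by unary predicates, so $\varphi$ is a \CT\ sentence.

Suppose that $\varphi\wedge\psi$ has a model, and let $N=|B|$. Applying $s$ and $b$ alternately to an element of $B$ gives a \emph{thread}. By injectivity and finiteness, each thread ends in the last segment, and different threads apply $s$ to different elements. A thread first moves beyond $I_{2j}$ by a step from some $x\in I_{2j}$ to $s(x)\in I_{2j+1}$. Here $x=b(y)$ for the preceding element $y\ge x$ of the thread, so $y\in I_{2j}$ and $x$ is counted. Hence $|X_j|\ge N$.

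Between transitions, the balances of $c_i$ and $\bar c_i$ add up to $N$. A test of $c_i$ takes at least $N$ from $\bar c_i$ before returning it, so it succeeds only if the balance of $c_i$ is zero. The labels therefore describe a halting run.

Conversely, suppose that $\mathcal M$ halts in $r\ge1$ steps with counters at most $N\ge1$. Take a rope of order at least $\max(N,2r+1)$ and merge its last segments to leave $2r+1$. It suffices to define $s$ and $b$ with $|B|=|X_j|=N$ for all $j$.

We do so greedily. To \emph{add a fibre at a cut}, consider the fibres $(x,y)$ crossing it such that $s(x)$ is undefined and $y$ is not yet a value of $s$. Choose one with greatest $y$ and put $s(x)=y$. A \emph{head} is a value of $s$ on which $b$ is undefined. First add $N$ fibres at the cut after $I_1$, which (R2) permits. Then, while the least head $y$ is outside the last segment, add a fibre $(x,s(x))$ at the cut just after $y$ and put $b(y)=x$.

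There are always $N$ heads, and the least head increases. To see that a fibre is always available, take $X$ and $Y$ from (R2) at the current cut. Every value of $s$ to the right of $y$ is one of the other $N-1$ heads, so some $y'\in Y$ is unused. If $x\in X$ has been used, then $(x,y')$ was a candidate at that time, so $s(x)\ge y'$. Thus $s(x)$ is one of the other heads, and at most $N-1$ elements of $X$ have been used.

We now have $|B|=N$. Since $b(y)\le y<s(b(y))$, an element $b(y)$ belongs to $X_j$ exactly when $y\in I_{2j}$ and $s(b(y))\in I_{2j+1}$. The successive heads of a thread increase, so this happens once in each thread. Hence $|X_j|=N$.
\end{proof}

Call $\K$ a \emph{class of finite words} if all its defining words are finite, $A_0=A$, and $I$ has a unary predicate for each letter. For such a class the MSO conjunct is redundant. The successor of a finite order is definable in \CT~\cite[Lemma~3.1]{CW16}, so $\psi$ can be replaced by a description of an accepting run of a finite automaton.

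\begin{corollary}
Finite satisfiability of $\CT(*,*,\{<\})$ becomes undecidable after adding either a total preorder containing $\le$ together with its induced successor relation, or two total preorders containing $\le$ that need not be nested.
\end{corollary}

\begin{proof}
Mark the first element of each equivalence class with a letter. The marks are definable in \CT, and we obtain a regular class of finite words. Take consecutive intervals $I_1,\dots,I_n$ of size $2n$, all of one colour. In the first case let them be the equivalence classes. In the second let the classes be $I_1\cup I_2,I_3\cup I_4,\dots$ for one preorder and $I_1,I_2\cup I_3,\dots$ for the other. Let $g$ give the value of $\beta$ on distant pairs. The fibres are then all the pairs within one segment or two consecutive segments, and they form a rope of order $n$.
\end{proof}

\begin{proposition}\label{prop:effective}
Given a presentation, one can decide whether the orders of the ropes in $\K$ are bounded.
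\end{proposition}

\begin{proof}
Cost monadic logic extends MSO by positive occurrences of atoms $|X|\le n$. It is decidable whether some value of $n$ makes a given sentence of this logic true in all finite words~\cite{Col13}.

Describe a set $F=\{x_1<\dots<x_l\}$ by the following word over $S$: the type of the prefix before $x_1$, the values $\mu(x_i,x_{i+1})$, and the type of the suffix from $x_l$. These descriptions form a computable regular language. Indeed, the only conditions are that the product satisfies $\theta$ and that each letter after the first is the type of a word beginning with a letter of $A_0$. Moreover, $\beta$ is MSO-definable on the descriptions.

Consider the statement: for all segments, colourings and $g$ satisfying (R1), either there are at most $n$ segments, or at some cut as in (R2) all $X,Y$ on its two sides with $X\times Y$ consisting of fibres satisfy $|X|\le n$ or $|Y|\le n$. It belongs to cost monadic logic, and it holds for all descriptions exactly when there is no rope of order $n+1$.
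\end{proof}

\section{Hardness of \Lone}\label{sec:hard}

\begin{proposition}\label{prop:hard}
Finite and general satisfiability of \Lone\ are \ACK-hard.
\end{proposition}

\begin{proof}
Emptiness of multicounter automata is \ACK-hard~\cite{CO21,Ler21}. For an automaton $M$, the sentence $\varphi_M$ of~\cite[Definition~5.1]{CW16} has a finite model if and only if $M$ is nonempty. This settles the finite case. Every model of $\varphi_M$ has a least and a greatest element, consecutive elements carry consecutive transitions starting from the initial state, and every decrement is matched with its own earlier increment.

For the general case we first remove infinite runs. By the small witness property of~\cite{LS19}, a nonempty $M$ has an accepting run of length at most $A(p,p)$, where $A$ is Ackermann's function and $p$ is a primitive recursive function of $|M|$. We compute this bound weakly, as in~\cite{MM81}. The program $G_0$ increments $x_0$. The program $G_{i+1}$ moves any number of tokens from $x_0$ to $x_{i+1}$, increments $x_0$ and runs $G_i$. It may then repeatedly decrement $x_{i+1}$ and run $G_i$ again. By induction, $G_i$ always terminates and can turn $x_0=n$ into $x_0=A(i,n)$.

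Let $M'$ put $p$ tokens on $x_0$, run $G_p$, simulate $M$ at a cost of one token of $x_0$ per transition, and finally empty $x_0,\dots,x_p$. Then $M'$ has no infinite run, and it is nonempty exactly when $M$ is. Add to $\varphi_{M'}$ the statement that every element other than the greatest has a successor. In an infinite model, the iterated successors of the least element would spell an infinite run. So the resulting sentence has only finite models.
\end{proof}

\section{Satisfiability over tame classes}\label{sec:upper}

The input is now a presentation of $\K$, a number $d$ such that all members of $\K$ have $d$-layouts, and an instance $(\varphi,\psi)$ of $\Sat(\K)$. We first replace the free binary predicates by labels and matchings. We then describe words with such matchings by finite terms, bound the depth of the terms, and search for a term with an automaton. Every construction takes primitive recursive time.

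\subsection{Normal form}

A \emph{base} is a member of $\K$ expanded by a hierarchy of depth $d$, which we treat as built in. There are finitely many possible functions $g$, and we try each of them. We add to $\varphi$ that every element has exactly one of $d$ colours, and that every exceptional pair is joined, in one direction or the other, by one of $d$ fresh partial functions. The original instance is satisfiable if and only if, for some $g$, the new one is satisfiable over a base.

Next we bring $\varphi$ to the form
\begin{equation}\label{eq:nf}
\forall x\forall y.\,\alpha(x,y)\ \wedge\ \bigwedge_{h=1}^m\forall x.\,\bigl(P_h(x)\to\exists^{=1}y.\,f_h(x,y)\bigr),
\end{equation}
where $\alpha$ is quantifier-free and implies $f_h(x,y)\to(P_h(x)\wedge x\ne y)$. To do so, name each quantified subformula by a unary predicate and treat the case $y=x$ separately. Express ``at least $j$'' by $j$ partial functions with distinct suitable values, and ``at most $j$'' by $j$ partial functions covering all suitable values. Models of $\varphi$ expand to models of~\eqref{eq:nf}, and models of~\eqref{eq:nf} satisfy $\varphi$. The $d$ functions of the previous paragraph are among the $f_h$. Finally, we add to the signature unary predicates for $2m^2+1$ further colours.

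\subsection{2-types and star types}

A \emph{1-type} is a maximal consistent set of literals in $x$, and a \emph{2-type} $\tau$ is such a set in distinct variables $x,y$. We consider only 2-types consistent with the axioms for an order and a hierarchy, so each has a direction and a level. We write $\tp_1(\tau)$ and $\tp_2(\tau)$ for the 1-types of $x$ and $y$, and $\tau^{-1}$ for $\tau$ with its variables exchanged.

A 2-type is \emph{legal} if it implies $\alpha(x,y)\wedge\alpha(y,x)$. It is a \emph{message type} if it contains some $f_h(x,y)$. A message type is \emph{invertible} if its inverse is also a message type. A 2-type is \emph{silent} if neither it nor its inverse is a message type.

In a model of~\eqref{eq:nf}, write $x\to y$ if $(x,y)$ has a message type. The model is \emph{chromatic} if $x\to y\to z$ and $x\ne z$ imply that $x$ and $z$ have different 1-types. Every model can be made chromatic with the extra colours. Indeed, the graph joining such $x$ to $z$ has out-degree at most $m^2$, so its finite subgraphs, and by compactness the whole graph, are $(2m^2+1)$-colourable.

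\begin{definition}[Star type]
A \emph{star type} is a pair $(\pi,\St)$, where $\pi$ is a 1-type implying $\alpha(x,x)$ and $\St$ is a set of legal message types $\tau$ with $\tp_1(\tau)=\pi$, such that
\begin{itemize}
\item if $P_h(x)\in\pi$, then exactly one member of $\St$ contains $f_h(x,y)$, and
\item if $\tau\in\St$ is invertible, then no other member of $\St$ has the same $\tp_2$.
\end{itemize}
\end{definition}

In a chromatic model, the 1-type of an element and the message types that it emits form a star type.

\subsection{Certificates}

Suppose that each element $x$ of a base is labelled with a star type $(\pi(x),\St(x))$. A 2-type $\tau$ \emph{fits} $(x,y)$ if $\tp_1(\tau)=\pi(x)$, $\tp_2(\tau)=\pi(y)$, and $\tau$ has the same built-in binary atoms as $(x,y)$. A pair is \emph{rigid} if no legal silent type fits it. Likewise, a 2-type is \emph{rigid} if no legal silent type has the same 1-types and built-in atoms. Legal silent types are never exceptional, and this gives the following fact.
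\begin{itemize}
\item[$(*)$] If a non-rigid 2-type and a non-rigid pair have the same 1-types, direction and level, then the type fits the pair.
\end{itemize}
A \emph{link} is a legal invertible message type that is not rigid. It is \emph{ascending} if it contains $x<y$. We say that $x$ \emph{addresses} $y$ if $\pi(y)=\tp_2(\tau)$ for some $\tau\in\St(x)$.

\begin{definition}[Certificate]
A base labelled with star types is a \emph{certificate} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item Each $\pi(x)$ agrees with the built-in atoms at $x$, and the unary predicates given by $\pi$ satisfy $\psi$.
\item In each rigid pair, one element addresses the other.
\item For each $x$ there are pairwise distinct elements $y_\tau\ne x$, one for each $\tau\in\St(x)$ that is not a link, such that $\tau$ fits $(x,y_\tau)$. If $\tau$ is invertible then $\tau^{-1}\in\St(y_\tau)$; otherwise $y_\tau$ does not address $x$. Every $y$ such that $(x,y)$ is rigid and $x$ addresses $y$ is among the $y_\tau$.
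\item An ascending link $\tau$ fits every pair $x<y$ of its level with $\tau\in\St(x)$ and $\tau^{-1}\in\St(y)$.
\item For each ascending link $\tau$, there is a bijection from $\{x\mid\tau\in\St(x)\}$ to $\{y\mid\tau^{-1}\in\St(y)\}$ all of whose pairs $(x,y)$ satisfy $x<y$ and have the level of $\tau$.
\end{enumerate}
\end{definition}

Note that (C1)--(C4) are MSO conditions on the labelled base.

\begin{lemma}\label{lem:cert}
The conjunction of~\eqref{eq:nf} and $\psi$ is satisfiable over a base if and only if a certificate exists.
\end{lemma}

\begin{proof}
Take a chromatic model and label each element with its star type. Chromaticity gives:
\begin{itemize}
\item[$(**)$] if $y\to x$ and $x$ addresses $y$, then $x\to y$.
\end{itemize}
Indeed, $y\to x\to z$ for some $z$ with $\pi(z)=\pi(y)$, so $z=y$. Conditions (C1) and (C5) are clear. A rigid pair is not silent, which gives (C2). For (C3), let $y_\tau$ be the element to which $x$ emits $\tau$. If $y_\tau$ addresses $x$, then $\tau$ is invertible by $(**)$. If $(x,y)$ is rigid and $x$ addresses $y$, then $x\to y$ by $(**)$, and the type of this pair is not a link.

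For (C4), non-rigid pairs are covered by $(*)$. If $(x,y)$ is rigid, then $x\to y$ or $y\to x$. The two cases are symmetric, so assume the first. The element $y'$ to which $x$ emits $\tau$ satisfies $y'\to x\to y$ and $\pi(y')=\pi(y)$. Hence $y'=y$, and $\tau$ fits $(x,y)$.

Conversely, take a certificate. Give each $\tau\in\St(x)$ a \emph{target}: use (C5), in both directions, for links, and (C3) for other types. Then $\tau$ fits $x$ and its target. The targets of $x$ are pairwise distinct, because a link shares its $\tp_2$ with no other member of $\St(x)$.

Let $y$ be the target of $\tau\in\St(x)$. If $\tau$ is not invertible, then $y$ does not address $x$, so $x$ is not a target of $y$. If $\tau$ is invertible, then $\tau^{-1}\in\St(y)$, and we claim that its target is $x$. For links this holds by construction. Otherwise $(y,x)$ is rigid and $y$ addresses $x$, so by (C3) $x$ is the target of some member of $\St(y)$. That member has the same $\tp_2$ as $\tau^{-1}$ and thus equals it.

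We can therefore join every $x$ to the target of each $\tau\in\St(x)$ by the type $\tau$, without any clash. By (C2) and (C3), all rigid pairs have now received a type. Give each remaining pair a legal silent type that fits it. The resulting structure expands the base and satisfies $\psi$ and $\forall x\forall y.\,\alpha$. Each $x$ emits exactly the message types in $\St(x)$, once each, so~\eqref{eq:nf} holds.
\end{proof}

\subsection{Counter words}

A \emph{counter alphabet} is a finite alphabet with counters $1,\dots,n$. Each counter is either \emph{forward} or \emph{backward}, and has three disjoint sets of letters: its \emph{supplies}, \emph{demands} and \emph{barriers}. Barriers are nested: a barrier of a counter is a barrier of all smaller counters. A word is \emph{solvent} if, for each counter, the demand positions can be mapped injectively to supply positions with no barrier between a demand and its supply. The supply must precede the demand for a forward counter, and follow it for a backward one.

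\begin{lemma}\label{lem:words}
One can construct a counter alphabet and an MSO sentence $\Theta$ such that a certificate exists if and only if $\Theta$ holds in some nonempty solvent word.
\end{lemma}

\begin{proof}
Take the letters of the presentation, with a star type attached to those in $A_0$. Add letters $z_0,\dots,z_{d-1}$, and a \emph{relay} $r_\tau$ for each ascending link $\tau$. For $j\ge1$, let $x\sim_jy$ mean that no $z_i$ with $i\ge j$ lies between $x$ and $y$. The sentence $\Theta$ says that the positions with old letters define a labelled base satisfying (C1)--(C4). For each ascending link $\tau$ of level $\ell$, it also says that some $z_i$ with $i\ge\ell-1$ lies between each $r_\tau$ and each later element.

For such a link we require two bijections, both mapping positions to later positions:
\begin{itemize}
\item from the elements with $\tau\in\St$ to the occurrences of $r_\tau$, crossing no $z_i$ with $i\ge\ell-1$;
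\item from the occurrences of $r_\tau$ to the elements with $\tau^{-1}\in\St$, crossing no $z_i$ with $i\ge\ell$.
\end{itemize}
Their composition is a bijection as in (C5).

Conversely, let a certificate be given. For each $j<d$ and each $\sim_j$-class $C$, insert a block into the defining word at the cut immediately above $C$. The block contains one $r_\tau$ for each ascending link $\tau$ of level $j+1$ and each $x\in C$ with $\tau\in\St(x)$, followed by $z_j$. Blocks at the same cut are placed in order of increasing $j$. This word defines the given hierarchy, satisfies $\Theta$, and has the required bijections.

The Cantor--Bernstein construction turns two opposite injections into a bijection that uses only their pairs. So each required bijection exists if and only if there are injections in both directions obeying the same restrictions. These are expressed by one forward and one backward counter. All sets of barriers have the form $\{z_i\mid i\ge j\}$, so they are nested.
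\end{proof}

\subsection{Terms}

Let $S$ now be the monoid of types over the counter alphabet, of rank sufficient for $\Theta$. \emph{Terms} are built from letters by concatenation, powers $t^\omega$ and $t^{\omega^*}$, and shuffles $(t_1,\dots,t_p)^\eta$. We require that the argument of a power has an idempotent type, and that the arguments of a shuffle have distinct types. Powers and shuffles are \emph{limit terms}, and the \emph{depth} of a term is their nesting depth. A counter is \emph{blocked} in a term or word if one of its barriers occurs there.

Let $\Ninf=\mathbb N\cup\{\infty\}$. For a forward counter $c$ we define a relation $R_c(t)\subseteq\Ninf^2$. Intuitively, $(u,v)\in R_c(t)$ says that $t$ can start with $u$ spare supplies and leave $v$. We describe relations by conditions on $(u,v)$.
\begin{itemize}
\item A supply has the relation $v\le u+1$, a demand $v+1\le u$, a barrier $v=0$, and any other letter $v\le u$.
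\item $R_c(tt')$ is $R_c(t)$ followed by $R_c(t')$.
\item If $c$ is blocked in a limit term, its relation is $v=0$ provided that $(0,0)\in R_c(t_i)$ for every argument $t_i$. Otherwise the relation is empty.
\item If $c$ is not blocked in an $\omega^*$-power or a shuffle, its relation is the following relation $B_c$. It is all of $\Ninf^2$ if a supply occurs, $u=\infty$ if a demand but no supply occurs, and $v\le u$ if neither occurs.
\item If $c$ is not blocked in $t^\omega$, then $(u,v)\in R_c(t^\omega)$ if and only if, for some $a\in\Ninf$,
\begin{equation}\label{eq:power}
(a,a)\in R_c(t)\text{ and }a+v\le u,\qquad\text{or}\qquad(a,a+1)\in R_c(t)\text{ and }a\le u.
\end{equation}
\end{itemize}
For a backward counter we apply the same definition to the mirror image of the term, which exchanges $\omega$ and $\omega^*$. A term $t$ is \emph{solvent} if $(0,0)\in R_c(t)$ for all $c$.

\begin{lemma}\label{lem:basic}
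The relation $R_c(t)$ is closed under increasing $u$ and decreasing $v$. If $c$ is not blocked in $t$, then moreover:
\begin{enumerate}[label=(\alph*)]
\item $R_c(t)$ contains all pairs $(\infty,v)$, and it is the relation $v\le u$ if $t$ has no supply or demand of $c$;
\item there is $\delta\in\mathbb Z\cup\{\infty\}$ such that, for each finite $u$ in the domain of $R_c(t)$, we have $(u,v)\in R_c(t)$ if and only if $v\le u+\delta$;
\item $(u,v)\in R_c(t)$ implies $(u+j,v+j)\in R_c(t)$ for all $j\in\Ninf$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closure property and (a) are immediate by induction. Claim (b) is clear for letters and for $B_c$, and the values of $\delta$ add up under concatenation. Consider~\eqref{eq:power}. If the domain of $R_c(t)$ has no finite element, or if $\delta(t)<0$, then the new domain has no finite element. Otherwise the new $\delta$ is $\infty$ when $\delta(t)>0$, and $-a_0$ when $\delta(t)=0$, where $a_0$ is the least element of the domain of $R_c(t)$. Claim (c) follows from the other claims.
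\end{proof}

\begin{lemma}\label{lem:terms}
A type is the type of a nonempty solvent word if and only if it is the type of a solvent term.
\end{lemma}

\begin{proof}
Let $c$ be forward and $(u,v)\in R_c(t)$. We show by induction that all demands can be served in the word of $t$ preceded by $u$ supplies and followed by $v$ demands. Letters and concatenation are immediate. If $c$ is blocked in a limit term, each copy of an argument serves its own demands. In the first two cases of $B_c$, every demand has infinitely many supplies before it, so we serve the demands one by one along an enumeration. The third case is trivial. In~\eqref{eq:power}, each copy of $t$ receives $a$ supplies and passes $a$ to the next. The final demands are served by the remaining initial supplies, or by the one supply set aside in each copy. Backward counters are symmetric. Hence solvent terms denote solvent words.

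Now take a nonempty solvent word and fix its injections. Call a demand together with its supply an \emph{arc}. For an interval $J$, let $\inn_c(J)$ count the arcs of $c$ with only their demand in $J$, and let $\out_c(J)$ count those with only their supply in $J$. Call $J$ \emph{good} if some term $t$ of the same type has $(\inn_c(J),\out_c(J))\in R_c(t)$ for all $c$. Single positions are good, and we must show that the whole word is good. We will use the following observation.
\begin{itemize}
\item[$(\dagger)$] If $c$ is not blocked in $J$ and each letter of $J$ occurs infinitely often in $J$, then $(\inn_c(J),\out_c(J))$ belongs to the relation $B_c$ for the letters of $J$.
\end{itemize}

\emph{Step 1: a union of two adjacent good intervals is good.} Let $c$ be forward, and add to both components of each interval's pair the number of arcs that pass over that interval and end or start in the other. If this number is nonzero, then $c$ is not blocked in the interval, and Lemma~\ref{lem:basic}(c) applies. The two resulting pairs compose to the pair of the union. Backward counters are symmetric.

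\emph{Step 2: if $J$ has no greatest element and all its nonempty subintervals with an upper bound in $J$ are good, then $J$ is good.} Choose a cofinal sequence $x_0<x_1<\cdots$ in $J$, and let $T_i$ be the part of $J$ after $x_i$. We can arrange the following.
\begin{enumerate}[label=(\roman*)]
\item Every letter of $T_0$ occurs cofinally.
\item Each $x_i$ is a barrier of all counters blocked in $T_0$. This is possible because barriers are nested.
\item All intervals $(x_i,x_j]$ have the same, necessarily idempotent, type. This follows from Ramsey's theorem.
\item For each forward $c$, the sequence $\inn_c(T_i)$ is nondecreasing. Every sequence in $\Ninf$ has such a subsequence.
\item For each forward $c$, either $\out_c(T_0)=0$, or some arc of $c$ leads from $(x_0,x_1]$ to a position beyond $J$.
\end{enumerate}
Let $t$ witness that $U=(x_0,x_1]$ is good. We claim that $t^\omega$ is a witness for $T_0$. It has the right type. If $c$ is blocked, then by (ii) no arc enters or leaves $U$, and $\out_c(T_0)=0$, as required. If $c$ is unblocked and backward, apply $(\dagger)$.

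Let $c$ be unblocked and forward. Put $a_i=\inn_c(T_i)$, and let $o$ count the arcs from $U$ to positions beyond $J$. Adding the arcs that pass over $U$ and end in $T_1$ gives $(a_0,a_1+o)\in R_c(t)$. As $a_1\ge a_0$, we get $(a_0,a_0)\in R_c(t)$, and also $(a_0,a_0+1)\in R_c(t)$ if $o>0$. By (v) and~\eqref{eq:power}, $(a_0,\out_c(T_0))\in R_c(t^\omega)$. So $T_0$ is good, and by Step~1 so is $J$.

\emph{Step 3: condensation.} Write $x\approx y$ if all nonempty subintervals of the closed interval between $x$ and $y$ are good. By Step~1 this is an equivalence whose classes are intervals. By Step~2 and its mirror image, every nonempty subinterval of a class is good. Two classes cannot be adjacent, by Step~1. So if there is more than one class, the classes are densely ordered.

In that case choose a nonempty open interval of classes in which as few types of classes occur as possible. Each of these types occurs densely in it. Let $V$ be the union of a nonempty convex set of classes from this interval, with no first or last class. For each type that occurs, choose a class in $V$ and a term witnessing that this class is good.

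The shuffle of these terms has the type of $V$. If $c$ is blocked in $V$, then classes containing its barriers are dense. No arc of $c$ then enters or leaves any class in $V$, so the condition for blocked counters holds. For unblocked counters apply $(\dagger)$. Thus $V$ is good.

Now take two points in different classes of the chosen interval. Every subinterval between them consists of at most two subintervals of classes and at most one set $V$ as above. It is therefore good, and the two points are equivalent, a contradiction. Hence there is only one class, and the word is good.
\end{proof}

\subsection{Bounding the depth}

\begin{lemma}\label{lem:depth}
Every solvent term has the same type as a solvent term of depth at most $|S|(n+1)(n+3)$.
\end{lemma}

\begin{proof}
Take a smallest solvent term of the given type. The relations of a term are monotone in those of its subterms. Hence no subterm can be replaced by a smaller term of the same type whose relations contain the old ones. Also, $R_c$ is nonempty for every subterm in which $c$ is blocked, since emptiness would propagate to the whole term.

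Consider limit subterms $L_1,L_2,\dots$, where $L_{i+1}$ is a factor in the concatenation that forms an argument $t_i$ of $L_i$. Write $s\le_{\mathcal J}s'$ if $s\in Ss'S$. The types of $t_i$, $L_{i+1}$ and $t_{i+1}$ ascend in this preorder. So the $\mathcal J$-class of the type of $t_i$ changes fewer than $|S|$ times along the chain. Types in one $\mathcal J$-class have the same letters.

Call $i$ \emph{free} if $L_i$ is a shuffle, or if $L_{i-1}$ and $L_i$ are powers of opposite directions with the same letters. In the first case, the relations of $L_i$ depend on $t_i$ only through its letters and the facts $(0,0)\in R_c(t_i)$ for the counters $c$ blocked in $L_i$. In the second case the same is true of the relations of $L_{i-1}$, because for each unblocked counter one of the two powers has the relation $B_c$.

Suppose that $i<j$ are free, $t_i$ and $t_j$ have the same type, and $L_i$ and $L_j$ block the same counters. Then we could replace $t_i$ by $t_j$, contradicting minimality. The blocked counters form an initial segment, so there are at most $|S|(n+1)$ free indices.

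It remains to consider a stretch of indices that are not free and over which the $\mathcal J$-class is constant. Its terms are powers of one direction, say $\omega$. We show that it has length at most $n+1$. Let $t^\omega$ and $r^\omega$ be consecutive in it, with $t=p\,r^\omega q$. If $p$ or $q$ is empty, we give it the relation $v\le u$.

We first check that $t^\omega$ and $p\,r^\omega$ have the same type. Let $e$ and $f$ be the types of $t$ and $r$, and write $p,q$ also for the types of these terms. The element $f'=f^\omega qep$ is idempotent, and $ff'=f'$. Moreover $f\le_{\mathcal J}e=pf'f^\omega q\le_{\mathcal J}f'$. In a finite monoid, $f'\in fS$ and $f\le_{\mathcal J}f'$ imply $f\in f'S$. Hence $f'f=f$, and
\[
e^\omega=(p\,f^\omega qe)^\omega=p\,f'^{\,\omega}=p\,(ff')^\omega=p\,f(f'f)^\omega=p\,f^\omega .
\]

Let $G(t)$ be the set of unblocked forward counters $c$ for which $(a,a)\in R_c(t)$ always implies $(a,a+1)\in R_c(t)$. By Lemma~\ref{lem:basic}(b), if an unblocked forward counter $c$ is not in $G(t)$, then $(a,a+1)\notin R_c(t)$ for all finite $a$.

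For an unblocked forward $c$ and $(a,a)\in R_c(t)$, the factorisation of $t$ and~\eqref{eq:power} give numbers $a''\le a'$ with
\begin{equation}\label{eq:inner}
(a,a')\in R_c(p)\qquad\text{and}\qquad(a'',a'')\in R_c(r).
\end{equation}
If $c\in G(r)$, then $(a,\infty)$ belongs to $R_c(p\,r^\omega)$, and hence to $R_c(t)$. So $G(r)\subseteq G(t)$.

Suppose that $G(r)=G(t)$. We show that $R_c(t^\omega)\subseteq R_c(p\,r^\omega)$ for every $c$, which contradicts minimality.
\begin{itemize}
\item Let $c$ be blocked. Then $(0,0)\in R_c(t)$, and $R_c(r^\omega)$ is the relation $v=0$. Factorising the pair $(0,0)$ shows that $(0,0)\in R_c(p)$, in either direction of reading. So $R_c(p\,r^\omega)$ contains the relation $v=0$.
\item Let $c$ be unblocked and backward. Then $R_c(t^\omega)=B_c=R_c(r^\omega)$. By Lemma~\ref{lem:basic}(a), $B_c$ followed by $R_c(p)$ contains $B_c$.
\item Let $c$ be unblocked and forward, and let $a$ witness $(u,v)\in R_c(t^\omega)$ in~\eqref{eq:power}. The case $u=\infty$ is trivial, so let $u$ and $a$ be finite. If $c\in G(r)$, we have seen that $(a,\infty)\in R_c(p\,r^\omega)$, which suffices. Otherwise $c\notin G(t)$, so $a+v\le u$. Then~\eqref{eq:inner} gives $(u,a'+v)\in R_c(p)$ and $(a'+v,v)\in R_c(r^\omega)$.
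\end{itemize}
Thus $G$ decreases strictly along the stretch, which has length at most $n+1$. There are at most $|S|(n+2)$ maximal stretches. Adding the free indices gives the bound.
\end{proof}

\subsection{Compilation to multicounter automata}

\begin{lemma}\label{lem:compile}
Given $h$, one can construct a multicounter automaton with nested zero tests that is nonempty if and only if $\Theta$ holds in the word of some solvent term of depth at most $h$.
\end{lemma}

\begin{proof}
We may let counters range over $\Ninf$. A flag in the control state stands for $\infty$, and while it is set the real counter is ignored and may be changed freely. The automaton can then add or subtract one, test for $\infty$, and raise or lower a value by an arbitrary amount. Zero tests also check that the flags are off.

A \emph{register} is a block of $n$ counters in their given order. We use registers $\rho_0<\sigma_0<\rho_1<\dots<\sigma_{h-1}<\rho_h$. A term $t$ \emph{takes} a vector $\mathbf l$ to a vector $\mathbf r$ if $(l_c,r_c)\in R_c(t)$ for forward $c$, and $(r_c,l_c)\in R_c(t)$ for backward $c$.

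By induction on $j$ we build a procedure $\mathcal P_j$ that starts and ends with all registers below $\rho_j$ at zero, and does not touch those above. It can change $\rho_j$ from $\mathbf l$ to $\mathbf r$ and return a type $s$ exactly when some term of type $s$ and depth at most $j$ takes $\mathbf l$ to $\mathbf r$.

The procedure guesses the factors of the term from left to right and multiplies their types in its control state. The counters blocked in a factor form an initial segment. To handle them, it lowers the forward ones, performs one nested zero test, and raises the backward ones. The other relations of letters, the relations $B_c$, and their inverses are compositions of the basic operations.

For a limit factor, which requires $j\ge1$, the procedure guesses its kind and the types of its at most $|S|$ arguments. For each argument it calls $\mathcal P_{j-1}$ and checks the returned type. Each call is followed by a zero test of all registers below $\rho_j$. The coordinate $\rho_{j-1}[c]$ is treated as follows.
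\begin{itemize}
\item If $c$ is blocked in the factor, it is zero before the call and is not changed afterwards. The test then verifies that $(0,0)$ lies in the argument's relation.
\item If the relation of the factor is $B_c$, or if a pair with $u=\infty$ is used in~\eqref{eq:power}, nothing needs to be verified. We set the coordinate to $\infty$ before the call and lower it afterwards. Lemma~\ref{lem:basic}(a) shows that this excludes no argument.
\item Otherwise we implement~\eqref{eq:power} with a finite $a$. Let $c$ be forward, and guess $\epsilon\in\{0,1\}$. A loop subtracts $a$ from $\rho_j[c]$ and adds $a$ to both $\rho_{j-1}[c]$ and $\sigma_{j-1}[c]$. After the call, we subtract $\epsilon$ from $\rho_{j-1}[c]$ and decrement $\rho_{j-1}[c]$ and $\sigma_{j-1}[c]$ together any number of times. The zero test verifies that $(a,a+\epsilon)$ lies in the argument's relation. We also lower $\rho_j[c]$ if $\epsilon=0$, and set it arbitrarily if $\epsilon=1$. For backward $c$, the instructions around the call are inverted and performed in the opposite order.
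\end{itemize}
These steps realise the definition of $R_c$, and every zero test concerns an initial segment of the counters. The automaton runs $\mathcal P_h$ from zero. It accepts if the returned type satisfies $\Theta$ and $\rho_h$ is zero.
\end{proof}

\subsection{Main theorems}

\begin{proposition}\label{prop:upper}
Given a presentation of $\K$ and a number $d$ such that all members of $\K$ have $d$-layouts, instances of $\Sat(\K)$ can be decided in \ACK, uniformly in all these data.
\end{proposition}

\begin{proof}
For each function $g$, Lemmas~\ref{lem:cert} and~\ref{lem:words} reduce the question to the existence of a nonempty solvent word satisfying $\Theta$. By Lemmas~\ref{lem:terms} and~\ref{lem:depth}, it suffices to look for a solvent term of depth at most $|S|(n+1)(n+3)$. By Lemma~\ref{lem:compile}, this is an emptiness problem for an automaton with nested zero tests. The reduction is primitive recursive, so the bound follows from~\cite{GCL25}.
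\end{proof}

\begin{theorem}\label{thm:main}
The finite and the general satisfiability problems for \Lnest\ are \ACK-complete, both for every fixed $k\ge0$ and with $k$ part of the input. So is the existence of a countable model that also satisfies a given MSO sentence over the built-in and unary predicates.
\end{theorem}

\begin{proof}
The countable structures for this logic form a regular class with $(k+1)$-layouts, and its presentation is computable from $k$ in polynomial time. Proposition~\ref{prop:upper} gives the upper bound for the last problem. Finite satisfiability is a special case, since finiteness of a linear order is MSO-definable. General satisfiability is a special case by the L\"owenheim--Skolem theorem. The lower bounds follow from Proposition~\ref{prop:hard}.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
For a regular class $\K$ the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
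\item $\K$ is tame;
\item $\Sat(\K)$ is in \ACK;
\item $\Sat(\K)$ is decidable;
\item the orders of the ropes in $\K$ are bounded.
\end{enumerate}
Whether these conditions hold is decidable from a presentation of $\K$. For a class of finite words, the equivalence also holds for \CT\ without the MSO conjunct.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:upper} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Proposition~\ref{prop:undec} gives (3)$\Rightarrow$(4), and Proposition~\ref{prop:structure} gives (4)$\Rightarrow$(1). Condition (4) is decidable by Proposition~\ref{prop:effective}. The last claim follows from the remark after Proposition~\ref{prop:undec}.
\end{proof}

\section{Conclusion}

The decidability of \CT\ with a linear order extends to any chain of total preorders and to infinite models, with the same \ACK\ complexity. Among MSO-definable relations on countable linear orders, nested preorders, colours and sparse exceptions account for every decidable case.

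The classification does not cover built-in relations that are not MSO-definable from a labelled order. A second linear order and the ancestor relation of a tree of unbounded depth are two examples. We also have not determined how the complexity depends on the number of preorders when the number of free binary predicates is fixed.

\end{document}
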